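\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the upgrading theorem for relative biexactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kunnawalkam Elayavalli and Yang proved that a separable von Neumann algebra is biexact whenever it is biexact relative to a family of mixing biexact subalgebras with expectation whose boundary pieces commute. We give a short proof, starting from the definitions, which also removes the commutation hypothesis. The idea is to test biexactness on individual vectors, through continuity for a minimal tensor norm. Mixing then becomes a factorization of one vector functional, and passing from one subalgebra to a family amounts to taking a linear span.
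\end{abstract}

\maketitle

\section{Introduction}

\emph{Biexactness} has its origin in Ozawa's proof that the von Neumann algebras of hyperbolic groups are solid \cite{Oza04}. A group is biexact when it acts amenably on its small-at-infinity boundary. There is also a relative notion, in which finite unions of translates of prescribed subgroups are treated as small \cite[Chapter 15]{BO08}. Geometric constructions often give only a relative statement, and one would like to know when it can be improved (see \cite{CTY26} for a recent instance).

A small-at-infinity boundary for von Neumann algebras was constructed in \cite{DKEP23} with the help of Magajna's bimodule topologies \cite{Mag00}, and Ding and Peterson \cite{DP23} used it to define biexact and relatively biexact von Neumann algebras. The use of mixing to upgrade a relative property was developed in \cite{DKE24}, for proper proximality. Toyosawa and Yang \cite{TY25} upgraded biexactness relative to one mixing subalgebra $N\subset M$, provided $M\subset\langle M,e_N\rangle$ is $M$-nuclear. Kunnawalkam Elayavalli and Yang \cite{KEY26} then treated families of mixing biexact subalgebras. We give a short proof of their theorem, in the following stronger form.

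\begin{thm}\label{thm:main}
Let $M$ be a von Neumann algebra with separable predual, and let $\NN=\{N_i\}_{i\in I}$ be any family of mixing biexact von Neumann subalgebras with expectation. If $M$ is biexact relative to $\NN$, then $M$ is biexact.
\end{thm}

In \cite[Theorem 1.1]{KEY26} it is assumed in addition that the support projections of the boundary pieces of the $N_i$ commute in a bidual. That assumption has to be verified separately in the applications given there to groups, amalgamated free products and graph products. Theorem \ref{thm:main} makes these verifications unnecessary.

Let us describe the proof. Represent $\BB(L^2M)$ universally, and let $D$ be its commutant. We call a vector \emph{tempered} if its vector functional is bounded on
\[
M\otimes_{\min}(JMJ\otimes_{\max}D).
\]
Consider the vectors that are normal for both $M$ and $JMJ$ and are killed by the compact operators. We need all of them to be tempered. Those that are killed by the boundary piece of $\NN$ are tempered by relative biexactness. For those in the range of a Jones projection $e_{N_i}$, mixing says that the vector functional factors through the expectations onto $N_i$ and $JN_iJ$, so they are tempered because $N_i$ is biexact. Finally, the tempered vectors are the vectors killed by one fixed ideal. They therefore form a closed invariant subspace, which has to contain all the vectors under consideration.

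This argument occupies Section \ref{sec:upgrading} and replaces the proof in \cite[Section 3]{KEY26}. It needs no comparison between the bimodule topologies of $N_i$ and $M$, no change of representation for the boundary of $N_i$, and no copy of the basic construction in the bidual. It also avoids inducing a completely positive map from each $N_i$ to $M$ and gluing the results, which is where commutation was used.

Several ingredients are due to others. Splitting off the part of the bidual that is supported on the subalgebras, and using mixing modulo compact operators on that part, are ideas of \cite{DKE24,TY25,KEY26}. Passing between completely positive approximations and the minimal norm is classical, and is central to \cite{Oza04}. In our proof temperedness plays the role that amenability of the two-sided action plays in the proof for groups in \cite[Section 5.1]{KEY26}. The return from temperedness to biexactness (Proposition \ref{prop:criterion}) is a variant of the bidual criterion of \cite[Section 5]{TY25}, which is quoted without proof as \cite[Theorem 2.10]{KEY26}; see also \cite[Theorem 7.3]{DP23}. We prove it in full, by convexity and Arveson's patching method \cite{Arv77}, so that only the definitions and textbook $C^*$-algebra theory are needed.

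\section{Preliminaries}\label{sec:prelim}

Our definitions are those of \cite[Section 2]{KEY26}, which follows \cite{DKEP23,DP23,TY25}. Given a von Neumann algebra $M$ in standard form, we write $\BB=\BB(L^2M)$, $\KK$ for the compact operators on $L^2M$, and $M'=JMJ$. We use freely that u.c.p.\ maps can be tensored for both the minimal and the maximal norm \cite[Theorem 3.5.3]{BO08}.

\subsection{Biexact von Neumann algebras}

\subsubsection{The $M$-topology}
Let $X\subset\BB$ be an operator system which is an $M$-bimodule. The \textbf{$M$-topology} on $X$ is generated by the seminorms
\[
s_\mu(T)=\inf\{\mu(a^*a)^{1/2}\,\|S\|\,\mu(b^*b)^{1/2}: T=a^*Sb,\ a,b\in M,\ S\in X\},
\]
where $\mu$ is a normal state on $M$. (Allowing two different states gives the same topology, as one sees by averaging them.) By the Cauchy--Schwarz inequality, a state on $\BB$ that is normal on $M$ is continuous for this topology. For self-adjoint $R\in X$ we have
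\begin{equation}\label{eq:order}
s_\mu(R)=\inf\{\mu(h):h\in M_+,\ -h\le R\le h\}.
\end{equation}
Indeed, if $R=a^*Sb$, then $\pm R\le\frac12\|S\|(ta^*a+t^{-1}b^*b)$ for all $t>0$, and we optimize in $t$. Conversely, if $\pm R\le h$ and $\delta>0$, then $R=(h+\delta)^{1/2}S(h+\delta)^{1/2}$ for a contraction $S\in X$.

The inclusion $M\subset X$ is \textbf{$M$-nuclear} if there are nets of c.c.p.\ maps $\alpha_\lambda:M\to\MM_{n(\lambda)}$ and $\beta_\lambda:\MM_{n(\lambda)}\to X$ such that $\beta_\lambda\alpha_\lambda(x)\to x$ in the $M$-topology for all $x\in M$. In that case $M\subset\BB$ is $M$-nuclear as well.

\subsubsection{Boundary pieces}
A \textbf{boundary piece} is a hereditary $C^*$-subalgebra $\XX\subset\BB$ that is a bimodule over $M$ and over $M'$. One example is $\KK$. For a family $\NN=\{N_i\}_{i\in I}$ of subalgebras with faithful normal expectations and Jones projections $e_i$, the associated boundary piece is
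\[
\XX_\NN=\overline{\operatorname{span}}\{u^*e_iTe_jv: T\in\BB,\ i,j\in I,\ u,v\in MM'\}.
\]

Call a positive functional on $\BB$ \textbf{binormal} if it is normal on both $M$ and $M'$. The space $\KK^{\infty,1}_\XX(M)$ is the closure of $\XX$ in the $M$-$M$ and $M'$-$M'$ topology. The dual of that topology is the span of the binormal states (see \cite[Theorem 3.7]{Mag00} and \cite[Section 2.1]{KEY26}). So $\KK^{\infty,1}_\XX(M)$ is the closure of $\XX$ in the weak topology defined by the binormal states, and we use only this description. The \textbf{small-at-infinity boundary} relative to $\XX$ is
\[
\bS_\XX(M)=\{T\in\BB:[T,y]\in\KK^{\infty,1}_\XX(M)\text{ for all }y\in M'\}.
\]
It is an operator system and an $M$-bimodule. The subscript is omitted when $\XX=\KK$.

\begin{defn}
$M$ is \textbf{biexact relative to $\XX$} if $M\subset\bS_\XX(M)$ is $M$-nuclear. For $\XX=\XX_\NN$ we say that $M$ is biexact relative to $\NN$, and for $\XX=\KK$ that $M$ is \textbf{biexact}.
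\end{defn}

\begin{lemma}\label{lem:annihilator}
If $\omega(T)=0$ for every binormal state $\omega$ vanishing on $\KK$, then $T\in\KK^{\infty,1}(M)$.
\end{lemma}
\begin{proof}
By Hahn--Banach, it suffices to show that $f(T)=0$ whenever $f$ is a linear combination of binormal states and $f|_\KK=0$. Split each of these states into its normal and singular parts on $\BB$. The combination of the normal parts vanishes on $\KK$, hence is zero. Each singular part vanishes on $\KK$ and is dominated by a binormal state, hence is binormal. Thus $f(T)=0$.
\end{proof}

\subsection{Mixing subalgebras}\label{sec:mixing}
Let $E:M\to N$ be a faithful normal conditional expectation with Jones projection $e$, and put $E'(y)=JE(JyJ)J$ for $y\in M'$. The projection $e$ commutes with $N$ and $JNJ$, and
\[
exe=E(x)e,\qquad eye=E'(y)e\qquad(x\in M,\ y\in M').
\]
We identify $\BB(L^2N)$ with $e\BB e$. Then $Ne$ is $N$ in standard form, and its commutant is $JNJe$.

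\begin{defn}
$N\subset M$ is \textbf{mixing} if $exJyJe\in\KK^{\infty,1}(N)$ for all $x,y\in\ker E$.
\end{defn}

Expanding the product $e(x-E(x))(y-E'(y))e$, we see that a mixing subalgebra satisfies
\begin{equation}\label{eq:mixing}
exye-(exe)(eye)\in\KK^{\infty,1}(N)\qquad(x\in M,\ y\in M').
\end{equation}

\section{Biexactness through tempered vectors}\label{sec:tempered}

\subsection{Tempered vectors}
Suppose that $\BB$ and a unital $C^*$-algebra $D$ act on a Hilbert space $\HH$ through commuting unital representations, which we suppress from the notation. They need not be normal. The symbol $M'$ continues to mean $JMJ\subset\BB$. Put
\[
Q=M'\otimes_{\max}D,
\]
so that $M\otimes_{\max}Q$ acts on $\HH$.

\begin{defn}
A vector $\xi\in\HH$ is \textbf{tempered} if the functional $w\mapsto\langle w\xi,\xi\rangle$ on the algebraic tensor product $M\odot Q$ is bounded for the minimal norm.
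\end{defn}

Equivalently, $\xi$ is killed by the kernel of $M\otimes_{\max}Q\to M\otimes_{\min}Q$. Since this kernel is an ideal, \emph{the tempered vectors form a closed subspace invariant under $M$ and $M'$.}

For a boundary piece $\XX$, let
\[
\HH_\XX=\{\xi\in\HH:\ \XX\xi=0\text{ and }\langle\,\cdot\,\xi,\xi\rangle\text{ is binormal}\}.
\]
Let $p_M\in M^{**}$ and $p_{M'}\in(M')^{**}$ be the central projections supporting the normal functionals. They act on $\HH$ as commuting projections, and the binormal vectors form the range of $p_Mp_{M'}$. Hence $\HH_\XX$ is a closed subspace invariant under $M$, $M'$ and $D$. The definition of $\KK^{\infty,1}_\XX(M)$ and polarization give
\begin{equation}\label{eq:vanish}
\langle T\xi,\eta\rangle=0\qquad(T\in\KK^{\infty,1}_\XX(M),\ \xi,\eta\in\HH_\XX).
\end{equation}

\begin{lemma}\label{lem:tempered}
If $M$ is biexact relative to $\XX$, then every vector in $\HH_\XX$ is tempered.
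\end{lemma}
\begin{proof}
Let $\Phi:\BB\to\BB(\HH_\XX)$ be the compression. By \eqref{eq:vanish}, $\Phi(\bS_\XX(M))$ commutes with the action of $M'$ on $\HH_\XX$. It also commutes with $D$, and hence with $Q$. Let $\alpha_\lambda,\beta_\lambda$ be as in the definition of $M$-nuclearity. The minimal and maximal norms agree on $\MM_{n(\lambda)}\odot Q$, so
\[
x\otimes q\longmapsto\Phi(\beta_\lambda\alpha_\lambda(x))\,q
\]
is contractive on $M\otimes_{\min}Q$. The vector functionals of $\HH_\XX$ are continuous for the $M$-topology, so $\Phi(\beta_\lambda\alpha_\lambda(x))\to\Phi(x)$ in the weak operator topology. Therefore the representation of $M\odot Q$ on $\HH_\XX$ is contractive for the minimal norm.
\end{proof}

\subsection{From tempered vectors to biexactness}\label{sec:converse}
In this subsection $M$ has separable predual, $\HH$ is the universal representation of $\BB$, and $D$ is the commutant of $\BB$ on $\HH$. Thus $\BB^{**}$ is the commutant of $D$. If $z$ is the unit of $\KK^{**}$, then the projection onto $\HH_\KK$ is
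\[
p=p_Mp_{M'}(1-z)\in\BB^{**}.
\]
It commutes with $M$ and $M'$. The following lemma brings a matrix-valued approximation down from the bidual to $\bS(M)$.

\begin{lemma}\label{lem:lifting}
Let $\tilde\psi:\MM_n\to\BB^{**}$ be a c.c.p.\ map with $p[\tilde\psi(T),y]p=0$ for all $T\in\MM_n$ and $y\in M'$. Let $\mathcal F\subset\MM_n\times\BB$ be a finite set of pairs $(T,h)$ of self-adjoint elements with $\tilde\psi(T)\le h$. Then for every $\eps>0$ there is a c.p.\ map $\psi:\MM_n\to\bS(M)$ such that $\psi(T)\le h+\eps$ for all $(T,h)\in\mathcal F$.
\end{lemma}
\begin{proof}
We may assume that $(1,1)\in\mathcal F$. Fix a faithful normal state $\nu$ on $\BB$. Enumerate as $(T_l,y_l)_{l\ge1}$ the pairs consisting of a self-adjoint matrix with entries in $\mathbb Q+i\mathbb Q$ and an element of a fixed countable ultraweakly dense subset of the self-adjoint contractions in $M'$. For a c.p.\ map $\psi$ on $\MM_n$, put $R_l(\psi)=i[\psi(T_l),y_l]$.

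If $R$ is self-adjoint and $pRp=0$, then
\[
\langle R\xi,\xi\rangle\le2\|R\|\|p\xi\|\|p^\perp\xi\|+\|R\|\|p^\perp\xi\|^2\le\|\xi\|^2+(\|R\|^2+\|R\|)\|p^\perp\xi\|^2 .
\]
Since $p^\perp\le p_M^\perp+p_{M'}^\perp+z$, there are thus constants $C_l\ge0$ with
\begin{equation}\label{eq:bidual}
R_l(\tilde\psi)\le1+C_l(p_M^\perp+p_{M'}^\perp+z).
\end{equation}

\emph{Step 1: approximate solutions.} Let $\mathcal C$ be the convex set of quadruples $(\psi,a,a',c)$, where $\psi:\MM_n\to\BB$ is c.p.\ and $a\in M$, $a'\in M'$, $c\in\KK$ are positive contractions. We claim that for each $k\geq1$ some $(\psi_k,a_k,a_k',c_k)\in\mathcal C$ satisfies
\begin{equation}\label{eq:system}
\begin{aligned}
\nu(a_k+a_k')&\le2^{-k},\\
\psi_k(T)&\le h+\eps/2&&\text{for }(T,h)\in\mathcal F,\\
R_l(\psi_k)&\le2+C_l(a_k+a_k'+c_k)&&\text{for }l\le k.
\end{aligned}
\end{equation}
This system has the form $g\ge0$, for an affine map $g$ from $\mathcal C$ to the self-adjoint part of $A=\C\oplus\BB\oplus\dots\oplus\BB$. If it had no solution, separating $g(\mathcal C)$ from the cone $A_+$, which has interior, would give a state $f$ on $A$ with $f\circ g\le0$ on $\mathcal C$. By Kaplansky's density theorem (applied, for $\tilde\psi$, to its Choi matrix), the point $(\tilde\psi,p_M^\perp,p_{M'}^\perp,z)$ is in the weak$^*$ closure of $\mathcal C$. So $f\circ g\le0$ at this point too. But there every inequality in \eqref{eq:system} holds with a positive margin, by \eqref{eq:bidual} and because $\nu(p_M^\perp)=\nu(p_{M'}^\perp)=0$. This contradiction proves the claim.

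For $m\ge1$, define a positive contraction in $M$ by the monotone limit
\[
b_m=1-\lim_{k\to\infty}(1+a_m+\dots+a_k)^{-1}.
\]
Then $b_m\ge a_k(1+a_k)^{-1}\ge a_k/2$ for all $k\ge m$. Also $\nu(b_m)\le\sum_{k\ge m}\nu(a_k)\to0$, so $b_m\to0$ ultraweakly. Define $b_m'\in M'$ from $(a_k')$ in the same way.

\emph{Step 2: patching.} Let $G\subset\BB$ be the countable set consisting of all $y_l$, $b_m$, $b_m'$ and the elements $h$ occurring in $\mathcal F$. There are positive compact operators $f_k$ with $\sum_kf_k^2=1$ strongly and
\[
\sum_k\|[f_k,S]\|<\infty\ \ (S\in G),\qquad\sum_k\|[f_k,h]\|\le\frac\eps2\ \ ((T,h)\in\mathcal F),\qquad\sum_k\|f_kc_k\|<\infty.
\]
Indeed, as in \cite{Arv77}, take $f_k=(u_k-u_{k-1})^{1/2}$, where $u_0=0$ and $u_k\uparrow1$ are chosen successively far enough along a quasicentral approximate unit of $\KK$. The last condition is arranged using $f_k^2\le1-u_{k-1}$.

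Define a u.c.p.\ map $\Gamma:\ell^\infty(\mathbb N,\BB)\to\BB$ by $\Gamma((S_k))=\sum_kf_kS_kf_k$. It sends finitely supported sequences, as well as $(c_k)$, into $\KK$. For $S\in G$, viewed also as a constant sequence, the operators
\begin{equation}\label{eq:patch}
\begin{aligned}
\Gamma(S)-S&=\sum_kf_k[S,f_k],\\
[\Gamma((S_k)),S]-\Gamma(([S_k,S]))&=\sum_k\big(f_kS_k[f_k,S]+[f_k,S]S_kf_k\big)
\end{aligned}
\end{equation}
are compact, because the series converge in norm. The maps $\psi_k$ are uniformly bounded since $(1,1)\in\mathcal F$, so $\psi(T)=\Gamma((\psi_k(T)))$ defines a c.p.\ map. For $(T,h)\in\mathcal F$ we get $\psi(T)\le\Gamma(h)+\eps/2\le h+\eps$.

It remains to check that $\psi$ takes values in $\bS(M)$. Let $\omega$ be a binormal state vanishing on $\KK$. The state $\tilde\omega=\omega\circ\Gamma$ vanishes on $(c_k)$ and on finitely supported sequences. By \eqref{eq:patch}, $\tilde\omega((a_k))\le2\omega(b_m)$ for all $m$, so $\tilde\omega((a_k))=0$. Likewise $\tilde\omega((a_k'))=0$. Now \eqref{eq:patch} and \eqref{eq:system} give
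\[
\omega(R_l(\psi))=\tilde\omega\big((R_l(\psi_k))_k\big)\le2\qquad\text{for all }l.
\]
We may replace $T_l$ by any integer multiple, so in fact $\omega([\psi(T_l),y_l])=0$ for all $l$. By the Cauchy--Schwarz inequality, $y\mapsto\omega([\psi(T),y])$ is normal on $M'$. It therefore vanishes for every $T\in\MM_n$, and Lemma \ref{lem:annihilator} shows that $\psi(T)\in\bS(M)$.
\end{proof}

\begin{prop}\label{prop:criterion}
If $M\subset\BB$ is $M$-nuclear and every vector in $\HH_\KK$ is tempered, then $M$ is biexact.
\end{prop}
\begin{proof}
We begin with the standard extension trick \cite[Proposition 3.6.5]{BO08}. By hypothesis $M\otimes_{\min}Q$ acts on $\HH_\KK=p\HH$. Arveson's extension theorem extends this representation to a u.c.p.\ map $\Theta:\BB\otimes_{\min}Q\to p\BB(\HH)p$. As $1\otimes Q$ lies in its multiplicative domain, each $\Theta(T\otimes1)$ commutes with $M'$ and with $D$. In particular it belongs to $\BB^{**}$. Hence
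\[
\Psi:\BB\to\BB^{**},\qquad\Psi(T)=\Theta(T\otimes1)+p^\perp Tp^\perp,
\]
is a u.c.p.\ map that is the identity on $M$ and satisfies $p[\Psi(T),y]p=0$ for $y\in M'$.

Fix a finite set $F\subset M$ of self-adjoint contractions, a normal state $\mu$ on $M$, and $\eps>0$. By $M$-nuclearity and \eqref{eq:order}, there are c.c.p.\ maps $\alpha:M\to\MM_n$, $\beta:\MM_n\to\BB$ and an element $h\in M_+$ such that $\mu(h)<\eps$ and $\pm(\beta\alpha(x)-x)\le h$ for all $x\in F$. Applying $\Psi$ gives $\Psi\beta(\pm\alpha(x))\le h\pm x$. Lemma \ref{lem:lifting}, with $\tilde\psi=\Psi\beta$, now provides a c.p.\ map $\psi:\MM_n\to\bS(M)$ with
\[
\psi(1)\le1+\eps,\qquad\pm(\psi\alpha(x)-x)\le h+\eps\quad(x\in F).
\]
The map $\psi_0=(1+\eps)^{-1}\psi$ is c.c.p.\ and $\|\psi_0-\psi\|\le\eps$. By \eqref{eq:order}, $s_\mu(\psi_0\alpha(x)-x)<3\eps$ for all $x\in F$. Thus $M\subset\bS(M)$ is $M$-nuclear.
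\end{proof}

\begin{remark}
A reader who accepts the bidual criterion \cite[Theorem 2.10]{KEY26} can skip Lemma \ref{lem:lifting}. The maps $\Psi\beta\alpha$ above, compressed by $p_Mp_{M'}$, show that the inclusion of $M$ into the bidual boundary $\tilde\bS(M)$ considered there is weak$^*$-nuclear.
\end{remark}

\section{Upgrading biexactness}\label{sec:upgrading}

We keep the universal representation $\HH$ and the commutant $D$ of Section \ref{sec:converse}.

\subsection{Mixing biexact subalgebras}

\begin{lemma}\label{lem:key}
Let $N\subset M$ be a mixing biexact subalgebra with expectation and with Jones projection $e$. For every $\xi\in\HH_\KK$, the vector $\eta=e\xi$ belongs to $\HH_\KK$ and is tempered.
\end{lemma}
\begin{proof}
For $x\in M_+$ we have $exe=E(x)e\le E(x)$, and so $\langle x\eta,\eta\rangle\le\langle E(x)\xi,\xi\rangle$. Thus $\langle\,\cdot\,\eta,\eta\rangle$ is dominated on $M$ by a normal functional, and is normal there. The same argument with $E'$ applies to $M'$. Since also $\KK\eta\subset\KK\xi=0$, we have $\eta\in\HH_\KK$.

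The algebras $\BB(L^2N)=e\BB e$ and $D$ have commuting unital representations on $e\HH$. The vector $\eta$ is binormal for $N$ and is killed by the compact operators on $L^2N$. The same holds for $d\eta$, for all $d\in D$. By Lemma \ref{lem:tempered} applied to $N$, the vector functional of $\eta$ defines a bounded functional $\varphi$ on $Ne\otimes_{\min}(JNJe\otimes_{\max}D)$. By \eqref{eq:mixing}, and by \eqref{eq:vanish} applied to $N$,
\[
\langle xyd\eta,\eta\rangle=\langle(exe)(eye)d\eta,\eta\rangle\qquad(x\in M,\ y\in M',\ d\in D).
\]
So the vector functional of $\eta$ on $M\odot Q$ is the composition of $\varphi$ with the u.c.p.\ map
\[
M\otimes_{\min}(M'\otimes_{\max}D)\to Ne\otimes_{\min}(JNJe\otimes_{\max}D),\qquad x\otimes y\otimes d\mapsto exe\otimes eye\otimes d.
\]
Hence $\eta$ is tempered.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
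Since $M$ is biexact relative to $\NN$, the inclusion $M\subset\BB$ is $M$-nuclear. By Proposition \ref{prop:criterion}, it suffices to show that the closed subspace $\mathcal T\subset\HH_\KK$ of tempered vectors is all of $\HH_\KK$.

Let $\xi\in\HH_\KK$ be orthogonal to $\mathcal T$, and let $u\in MM'$ and $i\in I$. Both $\HH_\KK$ and $\mathcal T$ are invariant under $M$ and $M'$, so Lemma \ref{lem:key} gives $u^*e_iu\xi\in\mathcal T$. Therefore
\[
\|e_iu\xi\|^2=\langle u^*e_iu\xi,\xi\rangle=0.
\]
It follows that $\XX_\NN\xi=0$, so $\xi\in\HH_{\XX_\NN}$. By Lemma \ref{lem:tempered}, $\xi$ is tempered. It is then orthogonal to itself, and $\xi=0$.
\end{proof}

\end{document}
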